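\documentclass[oneside,12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shH}{\mathscr{H}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shP}{\mathscr{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ideala}{\mathfrak{a}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Proj}{\operatorname{Proj}}
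\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Vanishing and finite covers]
      {Kawamata--Viehweg vanishing and finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kawamata--Viehweg vanishing fails in characteristic $p>0$ even up to
finite covers. Over each algebraically closed field of characteristic $p$ other than
$\bar{\FF}_p$, and in each dimension $d\geq 3$, there is a smooth projective variety $X$
with a nef and big invertible sheaf $\shL$ and a class in $H^2(X,\shL^{-1})$ that stays
non-zero on all proper covers. This answers a question of Bhatt in the negative.
The examples come from isolated singularities that resemble Hilbert modular cusps.
We obtain them from commuting additive automorphisms of affine space, by
modification, passage to a formal quotient, and contraction.
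\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Let $X$ be a projective variety over an algebraically closed field $k$ of characteristic
$p>0$, and $\shL$ be an invertible sheaf. A class in $H^i(X,\shL^{-1})$ is
\emph{killed by a finite cover} if its pullback along some finite surjective morphism
$Y\ra X$ vanishes. Equivalently, it becomes zero on the \emph{absolute integral closure}
$X^+$, which is the normalization of $X$ in an algebraic closure of the function field.

Kodaira vanishing is false in this setting \cite{Raynaud 1978}. However,
Hochster and Huneke \cite{Hochster; Huneke 1992} discovered that for ample $\shL$, all
classes of degree $i<\dim(X)$ are killed by finite covers. Bhatt \cite{Bhatt 2012}
extended this to sheaves that are semiample and big. His theorem, together with its
counterpart in mixed characteristic \cite{Bhatt 2020}, now serves as a substitute for
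Kawamata--Viehweg vanishing in birational geometry, see for example \cite{BMPSTWW 2023}.

The Kawamata--Viehweg Theorem itself merely requires that $\shL$ is \emph{nef and big},
which is a numerical condition. In \cite{Bhatt 2012}, Bhatt posed the following question:
\emph{If $X$ is smooth and $\shL$ is nef and big, can $H^i(X,\shL^{-1})$ be killed by
finite covers for $0<i<\dim(X)$?} The problem was taken up by Langer
(\cite{Langer 2011} and \cite{Langer 2013}). On surfaces a power of Frobenius suffices
\cite{Szpiro 1979}. For the positive twist $H^1(X,\shL)$, Bhatt and Langer found nef and
big sheaves with classes that cannot be killed, but these examples leave the question
untouched. We answer it in the negative, in all characteristics and all remaining dimensions:

\begin{maintheorem}{\bf (See Theorem \ref{main})}
Suppose $k$ is not algebraic over $\FF_p$. For each $d\geq 3$ there is a smooth
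projective variety $X$ of dimension $d$, a nef and big invertible sheaf $\shL$, and a class in
$H^2(X,\shL^{-1})$ whose pullback along every proper surjective morphism $Y\ra X$ is non-zero.
In particular, $H^2(X^+,\shL^{-1})\neq 0$.
\end{maintheorem}

Such a class is necessarily rather elusive. If $\shL$ is nef and big, there is an effective
divisor $E$ so that $\shL(-\epsilon E)$ is ample for all small rational $\epsilon>0$.
By the result of Hochster and Huneke, the class dies on $X^+$ as soon as one allows
poles of order $\epsilon$ along $E$. So we are looking for a cocycle that can be
trivialized with arbitrarily small poles, but not without poles. The model for this behavior
is Abhyankar's series $\sum_n x^{-1/p^n}$, whose exponents accumulate at zero
\cite{Abhyankar 1956}. That series satisfies an Artin--Schreier equation and therefore
becomes a function on a finite cover. We need a transcendental relative that
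occurs in the cohomology of an algebraic variety, below the top degree.

Our source for it is a formal scheme with two kinds of symmetry.
Let $q$ be a power of $p$, and $M\subset k(t)$ be the ring of functions on the projective
line with $d$ points of $\PP^1(\FF_q)$ removed. This ring carries a semilinear operator $\tau$ that raises
pole orders by one, and a group of units $\Gamma\simeq\ZZ^{d-1}$ that commutes with $\tau$.

\begin{maintheorem}{\bf (See Theorem \ref{cusp} and Proposition \ref{algebraization})}
There is a normal projective variety $X$ of dimension $d$, an effective Cartier divisor
$E$ with $\O_E(-E)$ ample, and a $\Gamma$-covering $\tE\ra E$, together with a non-zero
$\Gamma$-equivariant map from $M$ to the space of principal parts along $\tE$
that transforms $\tau$ into the $q$-th power map.
\end{maintheorem}

For $\lambda\in k$ transcendental, the function $1/(t-\lambda)$ is an eigenvector for
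$\Gamma$ modulo $M$. It yields a cohomology class with coefficients in an invertible sheaf
that is numerically trivial on $E$. On a finite cover killing this class, the function
$1/(t-\lambda)$ would define a principal part as well. Using $\tau$, we then manufacture principal
parts of arbitrarily small positive order on this one cover, which is absurd.

Several ingredients of the construction are classical. The passage from $(M,\tau)$ to an affine
space with additive automorphisms is Anderson's correspondence between $t$-motives and
$t$-modules \cite{Anderson 1986}. Rings with several places at infinity appear
in Stuhler's analogues of Hilbert modular varieties \cite{Stuhler 1986}. Dividing a formal scheme
made of infinitely many toric charts by a lattice goes back to Mumford \cite{Mumford 1972}, and
our fan is patterned on the cusps of Tsuchihashi \cite{Tsuchihashi 1983}. Here, however, the group
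acts on the fan by powers of $q$ rather than by lattice automorphisms, and the charts
are only finite over toric ones. In dimension two, the automorphisms would be H\'enon maps,
and the infinite boundary divisor is akin to the one studied by Hubbard, Papadopol and Veselov
\cite{HPV 2000}.

There are four sections. In Section \ref{Heights} we introduce the automorphisms and attach
heights to valuations. These are used in Section \ref{Cusp} to build the formal scheme,
which is contracted and algebraized in Section \ref{Contraction}.
Section \ref{Covers} deals with finite covers and completes the proof.

%===========================================================
\section{Additive automorphisms and heights}
\label{Heights}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and varieties
are integral separated $k$-schemes of finite type. Fix an integer $d\geq 3$, a power $q\geq d$
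of $p$, and pairwise different elements $a_1,\ldots,a_d\in\FF_q$.
For non-zero $g\in k(t)$ we write $n_i(g)\in\ZZ$ for the order of the pole at $t=a_i$,
so zeros count negatively.

Let $M\subset k(t)$ be the ring of rational functions on $\PP^1$ that are regular outside
$a_1,\ldots,a_d$. In particular, they are regular at infinity. Set $w_i=1/(t-a_i)$.
By partial fractions, the constant $1$ and the powers $w_i^n$ with $n\geq 1$ form a $k$-basis of $M$.
Define
$$
\tau:k(t)\lra k(t),\qquad \tau(g)=f\cdot g^\sigma,\qquad f=w_1+\ldots+w_d,
$$
where $g^\sigma$ arises by raising the coefficients of $g$ to the $q$-th power.
This map is additive, preserves $M$, and satisfies $\tau(cg)=c^q\tau(g)$ for $c\in k$, as well as
$n_i(\tau g)=n_i(g)+1$. Consider the lattice
$$
\Lambda=\{\beta\in\ZZ^d\mid \beta_1+\ldots+\beta_d=0\}.
$$
Each $\beta\in\Lambda$ gives a unit $w^\beta=\prod w_i^{\beta_i}$ of $M$, with
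$n_i(w^\beta)=\beta_i$. It has coefficients in $\FF_q$, so multiplication by $w^\beta$
commutes with $\tau$.

Now regard $M$ as a vector space, write $[m]$ for the element of degree one
in the symmetric algebra that corresponds to $m\in M$, and form the $k$-algebra
$$
B=\Sym(M)\big/\big([m]^q-[\tau m]\mid m\in M\big).
$$
The group $\Lambda$ acts on $B$ via the automorphisms $\gamma_\beta([m])=[w^\beta m]$.
We abbreviate $u=[1]$ and $z_{i,n}=[w_i^n]$.

\begin{proposition}
\label{finite}
The algebra $B$ is a polynomial ring in $d$ variables. For each $n\geq 1$, it is finite over
the subalgebra $k[z_{1,n},\ldots,z_{d,n}]$.
\end{proposition}

\proof
It suffices to impose the relations for the members of our basis. They read
\begin{equation}
\label{recursion}
u^q=z_{1,1}+\ldots+z_{d,1}\quad\text{and}\quad z_{i,n+1}=z_{i,n}^q-[r_{i,n}],
\end{equation}
where $r_{i,n}=(f-w_i)w_i^n$ is a linear combination of $w_1,\ldots,w_d$ and
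$w_i^2,\ldots,w_i^n$. The relations on the right eliminate the $z_{i,n}$ with $n\geq 2$, and the one on
the left eliminates $z_{d,1}$. Hence $B=k[u,z_{1,1},\ldots,z_{d-1,1}]$.
Grade this ring so that $u$ has degree one and all $z_{i,1}$ have degree $q$.
By induction, the leading form of $z_{i,n}$ is $z_{i,1}^{q^{n-1}}$.
For fixed $n$, the origin is the only common zero of these $d$ forms, which implies finiteness.
\qed

\medskip
Let $K$ be the field of fractions of $B$. It is convenient to measure poles rather than zeros:
A \emph{degree function} is a map $\delta=-v$, where $v:K^\times\ra\ZZ$ is a valuation that
is trivial on $k$. We put $\delta(0)=-\infty$. Given $\delta$, we write $x\sim y$ if
$\delta(x-y)<\delta(y)$. This is an equivalence relation on $K^\times$, compatible with products.
Let $\Lambda$ act on $\RR^d$ by
$$
\beta\cdot h=(q^{\beta_1}h_1,\ldots,q^{\beta_d}h_d).
$$
The following limits are formed in the manner of Tate's canonical heights.

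\begin{proposition}
\label{heights}
Let $\delta$ be a degree function, and $H=\max\{0,\delta(z_{1,1}),\ldots,\delta(z_{d,1})\}$.
Then the limits
$$
h_i=h_i(\delta)=\lim_{n\ra\infty} q^{-n}\max\{0,\delta(z_{i,n})\}
$$
exist, and the following holds:
\begin{enumerate}[\rm (i)]
\item We have $H=q\max_ih_i$. If $H>0$, then $\max_i\delta(z_{i,n})=q^{n-1}H$ for all $n\geq 1$.
\item If one of the numbers $\delta(z_{i,n})$ and $q^nh_i$ exceeds $H$, then they coincide,
and $z_{i,n+1}\sim z_{i,n}^q$.
\item Each non-zero $m\in M$ has $\delta([m])\leq\max\{H,q^{n_1(m)}h_1,\ldots,q^{n_d(m)}h_d\}$.
\item Suppose $q^{n_i(m)}h_i$ is strictly larger than the other $d$ terms in this maximum.
Then $[m]\sim cz_{i,n}$, where $n=n_i(m)$ and $c\neq0$ is the coefficient of $w_i^n$ in $m$.
In particular, $\delta([m])=q^nh_i$.
\item The vector $h(\delta)=(h_1,\ldots,h_d)$ satisfies
$h(\delta\circ\gamma_\beta)=\beta\cdot h(\delta)$ for all $\beta\in\Lambda$.
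\end{enumerate}
\end{proposition}

\proof
The first relation in \eqref{recursion} gives $\delta(u)\leq H/q$.
If $H=0$, then $\delta\leq 0$ on $B$, and everything is trivial. Suppose $H>0$, fix $i$, and set
$$
b_n=\max\{H,\delta(z_{i,1}),\ldots,\delta(z_{i,n})\}.
$$
Then $b_1=H$ and $\delta([r_{i,n}])\leq b_n$. By \eqref{recursion} we have $b_{n+1}\leq qb_n$, so
the sequence $q^{-n}b_n$ decreases to some limit $h_i\geq 0$. Moreover, if $\delta(z_{i,n})=b_n$,
then $z_{i,n+1}\sim z_{i,n}^q$ and $\delta(z_{i,n+1})=b_{n+1}=qb_n$. So once the equality
$\delta(z_{i,n})=b_n$ holds it persists, and from then on $b_n=q^nh_i$.
It certainly holds at the first index with $b_n>H$, if there is one.
For indices with $b_n=H$, monotonicity gives $q^nh_i\leq H$. Thus
$$
b_n=\max\{H,q^nh_i\}
$$
for all $n\geq 1$. Assertion (ii) follows, and $h_i$ is the limit in the statement.
We always have $b_n\leq q^{n-1}H$. For an index $i$ with $\delta(z_{i,1})=H$, the persistence gives
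$\delta(z_{i,n})=q^{n-1}H$. This proves (i).

Assertion (iii) follows by expanding $m$ in the basis. In the situation of (iv) we have
$q^nh_i>H\geq qh_i$, so $n\geq 2$. The function $m-cw_i^n$ has a pole of order at most $n-1$ at $a_i$,
and of order at most $\max\{0,n_j(m)\}$ at the other $a_j$. Hence
$\delta([m]-cz_{i,n})<q^nh_i=\delta(z_{i,n})$, by (iii) and (ii).

For (v), note that $\gamma_\beta(z_{i,n})=[m]$ with $m=w^\beta w_i^n$, and that
$n_i(m)=n+\beta_i$, whereas $n_j(m)=\beta_j$ for $j\neq i$. If $h_i>0$, then (iv) gives
$\delta([m])=q^{n+\beta_i}h_i$ for $n\gg0$. If $h_i=0$, then (iii) shows that $\delta([m])$ is bounded above.
\qed

%===========================================================
\section{A formal cusp}
\label{Cusp}

We now construct a formal scheme whose boundary divisors have heights in the open
orthant $C=\RR_{>0}^d$. For toric varieties we refer to \cite{Fulton 1993}.
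Consider the linear forms $\ell_\beta(h)=\sum_i q^{\beta_i}h_i$, where $\beta\in\Lambda$.
As $\beta$ leaves the finite subsets of $\Lambda$, they tend to infinity, uniformly on
compact subsets of $C$. So the function
$$
\varphi:C\lra\RR_{>0},\qquad \varphi(h)=\min_{\beta\in\Lambda}\ell_\beta(h)
$$
is locally the minimum of finitely many of them. It is invariant under $\Lambda$. Set
$$
C_\beta=\{0\}\cup\{h\in C\mid \ell_\beta(h)=\varphi(h)\}.
$$
Then $h\in C_{\alpha+\beta}$ if and only if $\beta\cdot h\in C_\alpha$.
Comparing $\ell_\beta$ with the form obtained by raising $\beta_i$ and lowering $\beta_j$ by one, we get
\begin{equation}
\label{ratio}
q^{\beta_j}h_j\leq q\cdot q^{\beta_i}h_i\qquad\text{for all $h\in C_\beta$ and all $i,j$.}
\end{equation}
These inequalities confine $C_\beta$ to the cone over a compact subset of $C$.
It follows that the $C_\beta$ are strictly convex rational polyhedral cones. The intersection
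$C_\alpha\cap C_\beta$ is the common face cut out by $\ell_\alpha=\ell_\beta$. So
these cones and their faces form a fan, which covers $C$ and is locally finite there.

For each finite non-empty subset $I\subset\Lambda$, put $C_I=\bigcup_{\beta\in I}C_\beta$,
and let $T_I$ be the toric variety for this part of the fan. We choose the signs so that its affine charts are
$$
T_\beta=\Spec k[\,x^{-m}\mid m\in\ZZ^d,\ \langle m,h\rangle\geq 0\text{ for all }h\in C_\beta\,],\qquad \beta\in I.
$$
A \emph{frame} is a tuple $\xi=(\xi_1,\ldots,\xi_d)$ in $B$ such that $B$ is finite over $k[\xi_1,\ldots,\xi_d]$.
By Proposition \ref{finite}, the tuples $z_n=(z_{1,n},\ldots,z_{d,n})$ and $\gamma_\beta z_n$ are frames.
Given a frame, we embed the function field of $T_I$ into $K$ via $x_i\mapsto\xi_i$, and write
$X_I(\xi)$ for the normalization of $T_I$ in $K$. This is a normal variety, finite over $T_I$, with
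affine charts $X_\beta(\xi)$.

The preimage of the torus is the smooth scheme $\Spec B[1/\xi_1\cdots\xi_d]$. Its complement is called the
\emph{boundary}. On each chart, the boundary is the zero-set of a single monomial, so it is of pure codimension one.
We identify its irreducible components, the \emph{boundary divisors}, with their normalized degree functions $\delta$.
If such a divisor meets $X_\beta(\xi)$, the vector $\delta(\xi)=(\delta(\xi_i))_i$ is a non-zero element of $C_\beta$.

Two of these varieties are said to \emph{agree near the boundary} if the identity of $K$ induces
an isomorphism between open neighborhoods of the boundaries that identifies the boundaries.

\begin{lemma}
\label{comparison}
Let $\xi,\xi'$ be frames, and $c_1,\ldots,c_d\in k^\times$. Suppose that $\xi'_i\sim c_i\xi_i$ holds for all $i$,
with respect to each boundary divisor of $X_I(\xi)$ and of $X_I(\xi')$.
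Then the two varieties agree near the boundary.
\end{lemma}

\proof
The function $\xi_i'/\xi_i$ is regular outside the boundary of $X_I(\xi)$, and has no pole along
a boundary divisor. By normality it is regular on $X_I(\xi)$. It takes the constant value $c_i$ on the boundary.
So the open set $W$ where all $\xi'_i/\xi_i$ are invertible contains the boundary.
Define $W'\subset X_I(\xi')$ in the same way. On $W\cap X_\beta(\xi)$, each monomial $\xi'^{-m}$
differs from $\xi^{-m}$ by a unit. Using normality again, we see that the coordinate ring of $X_\beta(\xi')$
consists of regular functions on this open set. We thus obtain a morphism $W\ra W'$ under which the preimage
of the boundary is the boundary. By symmetry it has an inverse.
\qed

\begin{proposition}
\label{stabilization}
Let $I\subset\Lambda$ be finite, $\beta\in\Lambda$, and $r\geq 0$ be an integer with $r+\beta_i\geq 0$ for all $i$.
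Then the following holds for all sufficiently large $n$:
\begin{enumerate}[\rm (i)]
\item Each boundary divisor $\delta$ of $X_I(z_n)$ has $\delta(z_n)=q^nh(\delta)$. In particular,
$h(\delta)$ is a non-zero element of $C_I$.
\item The varieties $X_I(\gamma_\beta z_n)$ and $X_{I+\beta}(z_{n-r})$ agree near the boundary.
\end{enumerate}
\end{proposition}

\proof
(i) We have $\delta(z_{i,n})>0$, so $H>0$. By \eqref{ratio} and Proposition \ref{heights} (i), there is a constant
$\epsilon>0$ depending only on $I$ with
$$
\delta(z_{i,n})\geq\epsilon\max_j\delta(z_{j,n})=\epsilon q^{n-1}H.
$$
As soon as $\epsilon q^{n-1}>1$, the assertion follows from Proposition \ref{heights} (ii).

(ii) Consider the frame $\xi$ with entries $\xi_i=z_{i,n-r}^{q^{r+\beta_i}}$. For $\alpha\in I$, the monomial
rings that define $X_\alpha(\xi)$ and $X_{\alpha+\beta}(z_{n-r})$ have the same integral closure in $K$, because each
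monomial of one has a power in the other. Hence $X_I(\xi)=X_{I+\beta}(z_{n-r})$, with the same boundary.
We shall apply Lemma \ref{comparison} to $\xi$ and $\xi'=\gamma_\beta z_n$.

By (i), the boundary divisors of $X_I(\xi)$ have $0\neq h(\delta)\in C_{I+\beta}$. The same is true for a boundary
divisor $\delta$ of $X_I(\xi')$: Here $\delta\circ\gamma_\beta$ is a boundary divisor of $X_I(z_n)$, so
$0\neq\beta\cdot h(\delta)\in C_I$ by Proposition \ref{heights} (v).
In both cases we get $H\geq h_i\geq\epsilon' H>0$ for all $i$, where $\epsilon'$ depends only on $I+\beta$.
So for $n$ beyond a bound that does not depend on $\delta$, we have
$$
q^{n+\beta_i}h_i\geq q^{n-r}h_i>\max\{H,q^{\beta_1}h_1,\ldots,q^{\beta_d}h_d\}.
$$
Proposition \ref{heights} (iv) for $m=w^\beta w_i^n$, followed by repeated use of Proposition \ref{heights} (ii), gives
$$
\xi'_i\sim c_iz_{i,n+\beta_i}\sim c_iz_{i,n-r}^{q^{r+\beta_i}}=c_i\xi_i.
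$$
The constant $c_i\neq 0$ is a coefficient of $m$, and thus independent of $\delta$.
\qed

\medskip
To state the outcome we need some notation. Let $\Gamma=2\Lambda$, which acts on $M$ through multiplication by the
units $w^\beta$. A \emph{$\Gamma$-covering} of a topological space is a locally trivial $\Gamma$-torsor;
for schemes this refers to the Zariski topology. Given a scheme or a formal scheme with an invertible ideal
$\shI\subset\O$ that defines a subscheme $E$, we put
$$
\shP_j=\shI^{-j}/\O\quad\text{and}\quad\shP=\bigcup_{j\geq 0}\shP_j.
$$
This \emph{sheaf of principal parts} lives on the space $E$, and depends only on the formal completion along $E$.
The $q$-th power map is a well-defined additive endomorphism of $\shP$. In our situation, the stalk at a generic
point of $E$ is the field of fractions of a discrete valuation ring modulo this ring. So each germ has a
\emph{pole order}, which is a non-negative integer. It is zero only for the zero germ, and gets multiplied by $q$ under the
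$q$-th power map. We also write $\shP$ for the inverse image on a $\Gamma$-covering of $E$.

\begin{theorem}
\label{cusp}
There is a connected noetherian formal $k$-scheme $\fX$ with an invertible ideal of definition $\shI$,
a $\Gamma$-covering $\tE\ra E$ of the non-empty scheme $E$ defined by $\shI$, and a $\Gamma$-equivariant $k$-linear map
$s:M\ra H^0(\tE,\shP)$, with the following properties:
\begin{enumerate}[\rm (i)]
\item Locally, $(\fX,E)$ is the formal completion of a normal $d$-dimensional variety along an effective
Cartier divisor with smooth complement.
\item The scheme $E$ is proper over $k$, and $\shI|E$ is ample.
\item We have $s(\tau m)=s(m)^q$ for all $m\in M$.
\item For each generic point $\zeta\in\tE$ there are real numbers $H,h_1,\ldots,h_d>0$ such that
$s(m)$ has pole order $q^{n_1(m)}h_1$ at $\zeta$, whenever this number exceeds $H$ and all
$q^{n_i(m)}h_i$ with $i\geq 2$.
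\end{enumerate}
\end{theorem}

\proof
We first glue infinitely many charts, and then divide by $\Gamma$.

\medskip
{\bf Step 1:}
\emph{A formal scheme $\tilde{\fX}$ with an action of $\Lambda$.}
Let $\fX_I$ be the formal completion of $X_I(z_n)$ along the boundary, for $n\gg0$.
It does not depend on $n$, by Proposition \ref{stabilization} with $\beta=0$ and $r=1$.
For $I\subset J$ we have an open embedding $\fX_I\subset\fX_J$. The union $\tilde{\fX}$ of all $\fX_I$ is a locally
noetherian formal scheme, covered by the affine charts $\fX_\alpha$, $\alpha\in\Lambda$.

The field automorphism $\gamma_\beta$ carries the coordinate ring of $X_\alpha(z_n)$ onto that of
$X_\alpha(\gamma_\beta z_n)$. By Proposition \ref{stabilization}, it induces isomorphisms $\fX_{I+\beta}\ra\fX_I$.
All maps used here are completions of isomorphisms between open subsets of varieties, and those are determined by
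their effect on $K$. So they are compatible with each other, and we obtain an action of $\Lambda$ on $\tilde{\fX}$
that permutes the charts simply transitively.

\medskip
{\bf Step 2:}
\emph{An invariant divisor.}
On $X_I(z_n)$ with $n\gg0$, consider the $\QQ$-divisor $\Delta$ that is supported on the boundary, and has
coefficient $\varphi(h(\delta))>0$ along the boundary divisor $\delta$. Since $\varphi$ is invariant,
Proposition \ref{heights} (v) shows that $\Delta$ is compatible with all the isomorphisms from Step 1.
Choose $r$ with $r+\beta_i\geq 0$ for all $\beta\in I$ and all $i$, and put
$$
g_\beta=\prod_{i=1}^d z_{i,n}^{-q^{r+\beta_i}},\qquad\beta\in I.
$$
This function is a unit outside the boundary, and vanishes to order $q^{r+n}\ell_\beta(h(\delta))$ along $\delta$.
Hence it is an equation for $q^{r+n}\Delta$ on the chart $X_\beta(z_n)$. Since $\ell_\beta\geq\varphi$, it is a global
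section of the invertible sheaf $\O(-q^{r+n}\Delta)$. On another chart $X_\alpha(z_n)$, the monomial
$g_\beta/g_\alpha$ is invertible precisely on the open set that belongs to the face $C_\alpha\cap C_\beta$.
So the non-vanishing locus of the section $g_\beta$ is the affine chart $X_\beta(z_n)$.
By \cite{EGA II}, Theorem 4.5.2, the sheaf $\O(-q^{r+n}\Delta)$ is ample on $X_I(z_n)$.

As $\Lambda$ is transitive on the charts, one fixed multiple of $\Delta$ is Cartier on all of them.
It defines a $\Lambda$-stable invertible ideal of definition $\tilde{\shI}$ on $\tilde{\fX}$.
Write $\tE$ for the corresponding scheme, and let $D$ be an irreducible component, with the reduced structure.
It lies over the toric divisor attached to some ray of the fan, and meets $\fX_\alpha$ only if $C_\alpha$
contains this ray. There are finitely many such $\alpha$; call this set $I$. The ray passes through the interior of $C_I$,
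so the toric divisor in $T_I$ is proper. Being finite over it, $D$ is proper as well, and $\tilde{\shI}|D$ is ample.

\medskip
{\bf Step 3:}
\emph{The quotient.}
If $\fX_\alpha$ meets $\fX_{\alpha+\beta}$, then $C_\alpha\cap C_{\alpha+\beta}$ contains a non-zero vector,
and \eqref{ratio} yields $\beta_i-\beta_j\leq 2$ for all $i,j$. But a non-zero $\beta\in\Gamma$ has an entry $\geq 2$ and an
entry $\leq-2$. So the $\Gamma$-translates of each chart are pairwise disjoint.
Consequently, the ringed space $\fX=\tilde{\fX}/\Gamma$ is a formal scheme, and $\tilde{\fX}\ra\fX$ is
a $\Gamma$-covering and a local isomorphism. The quotient is covered by finitely many charts, because $\Gamma\subset\Lambda$ has finite
index. Let $\shI$ and $E$ be induced from $\tilde{\shI}$ and $\tE$. Property (i) is clear.

For a component $D\subset\tE$ as above, the morphism $D\ra E$ is finite: Over a chart of $E$, it is a disjoint union of
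finitely many closed embeddings. Hence there is a finite surjective morphism $E'\ra E$ from a proper scheme on which
$\shI$ becomes ample. It follows that $E$ is separated (\cite{Stacks}, Tag 09MQ), therefore proper,
and that $\shI|E$ is ample (\cite{EGA IIIa}, Proposition 2.6.2). This gives (ii).

The functions $[m]\in B$ are regular outside the boundary of each $X_I(z_n)$. Let $s(m)$ be the principal part of $[m]$.
The equations $\gamma_\beta([m])=[w^\beta m]$ and $[\tau m]=[m]^q$ give equivariance and (iii).
Property (iv) follows from Proposition \ref{heights} (iv), because the heights of all boundary divisors lie in $C$.
Finally, we replace $\fX$ by a connected component, and $\tE$ by its preimage.
\qed

%===========================================================
\section{Contraction and algebraization}
\label{Contraction}

The group $\Gamma$ acts only on a formal neighborhood of the boundary, so there is no variety
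in sight that contains $E$. To produce one, we contract $E$ to a point and algebraize the resulting singularity.
We use two theorems of Artin \cite{Artin 1969}:

\begin{enumerate}[(A)]
\item A complete local noetherian $k$-algebra with residue field $k$ that is a normal domain, and regular outside
the closed point, is the completed local ring of a variety at a closed point (loc.\ cit., Theorem 3.8; since $k$ is perfect,
regularity is equivalent to the Jacobian condition).
\item Let $Z$ be proper over the henselization of a local ring of a variety at a closed point, and $\fL$ be an invertible sheaf on
the formal completion along the closed fiber. For each infinitesimal neighborhood of this fiber, some invertible
sheaf on $Z$ has the same restriction as $\fL$ (loc.\ cit., Theorem 3.5).
\end{enumerate}

\begin{proposition}
\label{algebraization}
Let $\fX$ and $E$ be as in Theorem \ref{cusp}. Let $\fL$ be an invertible sheaf on $\fX$ whose restriction to $E$ is
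numerically trivial, and $j\geq 1$. Then there is a normal projective variety $X$ of dimension $d$ that contains $E$ as
an effective Cartier divisor, with formal completion $\fX$, and an invertible sheaf $\shL$ on $X$ so that
$\shL|jE\simeq\fL|jE$ and $\shL(-jE)$ is ample. The sheaf $\shL$ is nef and big.
\end{proposition}

\proof
We start with the contraction. Since $\shI|E$ is ample, there is some $n\geq 1$ so that $\shI^n|E$ is globally generated
and $H^1(E,\shI^m|E)=0$ for all $m\geq n$. Then sections of $\shI^n|E$ lift to $\fX$, so the ideal $\shI^n$ is
generated by finitely many global functions. They define a proper adic morphism
$\fX\ra\Spf k[[T_1,\ldots,T_r]]$, with closed fiber $nE$.
By Grothendieck's Existence Theorem (\cite{EGA IIIa}, Theorem 5.4.5), this is the formal completion of a projective morphism
$Z\ra\Spec k[[T_1,\ldots,T_r]]$. Moreover, $E\subset Z$ is a Cartier divisor and $\O_Z(-E)$ is ample.

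Each point of $Z$ specializes to a closed point of $E$. There the completed local ring is the same as for one
of the varieties in Theorem \ref{cusp} (i). All rings involved are excellent, so $Z$ is normal, and regular outside $E$.
It is connected, hence integral. On $Z\smallsetminus E$, the ample sheaf $\O_Z(-E)$ is trivial, so this scheme is finite over the
complement of the closed point. Therefore $R=H^0(Z,\O_Z)$ is a complete normal local domain with residue field $k$, and
$Z\ra\Spec(R)$ contracts $E$ to the closed point and is an isomorphism elsewhere. We have
$Z=\Proj\bigoplus_m H^0(Z,\O_Z(-mE))$, and some Veronese subring is generated in degree one.
So $Z$ is the blowing-up of an ideal $\ideala\subset R$ that is primary for the maximal ideal.

By (A), we may write $R=\hat{\O}_{S,b}$ for some closed point $b$ on a normal affine variety $S$.
The ideal $\ideala$ defines a closed subscheme of $S$ supported at $b$. Let $X\ra S$ be its blowing-up. Since blowing-ups commute with
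flat base-change, $X$ is normal and contains $E$ as a Cartier divisor, with formal completion $\fX$.
This remains true if we replace $S$ by a connected affine \'etale neighborhood of $b$ having only one point over $b$.
By (B), we may thus assume that there is an invertible sheaf $\shN$ on $X$ with $\shN|jE\simeq\fL|jE$.

Next, choose a normal projective compactification $S\subset\bar{S}$, let $\bar{X}\ra\bar{S}$ be the blowing-up of $\ideala$,
and extend $\shN$ to a coherent sheaf on $\bar{X}$. According to \cite{Raynaud; Gruson 1971}, Part I, Theorem 5.2.2,
its strict transform becomes invertible on some blowing-up whose center is disjoint from $X$. This center
can be regarded as a closed subscheme of $\bar{S}$. Blow it up on both schemes, and normalize.
After changing notation, we have a morphism of normal projective varieties $c:X\ra S$ that contracts $E$ to a point
and is an isomorphism elsewhere, together with an invertible sheaf $\shN$ as above.

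The sheaf $\shN(-jE)$ is ample on $E$, because $\shN|E$ is numerically trivial. So it is relatively ample over $S$.
Choose an ample sheaf $\shA$ on $S$ such that $\shN(-jE)\otimes c^*\shA$ is ample, and set $\shL=\shN\otimes c^*\shA$.
The factor $c^*\shA$ is trivial near $E$, so $\shL|jE\simeq\fL|jE$. Since $\shL(-jE)$ is ample, $\shL$ is big, and has
positive degree on each integral curve not contained in $E$. On the curves in $E$ it has degree zero. Hence $\shL$ is nef.
\qed

%===========================================================
\section{Classes that survive on all covers}
\label{Covers}

In this section, a \emph{local system} is a sheaf of $k$-vector spaces that is locally constant in the Zariski topology.
Such sheaves are constant on irreducible subsets. Tensor products with local systems are formed over $k$.
We need a maximum principle for principal parts:

\begin{lemma}
\label{maximum}
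Let $Y$ be a normal projective variety of dimension at least two, and $F\subset Y$ be an effective Cartier divisor
with $\O_F(-F)$ ample. Write $\shP$ for the sheaf of principal parts along $F$. Then
$H^0(F,(\shP/\shP_j)\otimes\shK)=0$ for each $j\geq 0$ and each local system $\shK$ of rank one on $F$.
\end{lemma}

\proof
Suppose there is a non-zero section. Using local trivializations of $\shK$, we represent it by rational functions $g_\mu$
on open sets $U_\mu\subset Y$ that cover $F$, with poles only along $F$. For each irreducible component $D\subset F$,
consider the ratio between the pole order of the $g_\mu$ along $D$ and the multiplicity of $D$ in $F$. If it exceeds $j$,
it is the same for all $U_\mu$ that meet $D$. By normality, this happens for at least one component.
Choose $D$ so that the ratio $\rho>j$ is maximal, and choose an integer $r\geq 1$ with $r\rho\in\ZZ$.

Again by normality, the powers $g_\mu^r$ are sections of $\O_Y(r\rho F)$. Rescale those $g_\mu$ for which $U_\mu$ meets $D$, so that
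the trivializations of $\shK$ agree at the generic point of $D$. At this point the $g_\mu$ differ by sections of $\O_Y(jF)$.
Since $j<\rho$, the restrictions of the $g_\mu^r$ to the integral scheme $D$ agree, and define a non-zero global section of
$\O_D(r\rho F)$. This is impossible, because the dual sheaf is ample and $\dim(D)\geq 1$.
\qed

\medskip
From now on, assume that $k$ contains an element $\lambda$ that is transcendental over $\FF_p$.
The powers $\lambda_n=\lambda^{q^n}$, $n\geq 0$ are pairwise different, and none of them is a zero or a pole of $f$. Set
$$
y_n=\frac{1}{t-\lambda_n}\quad\text{and}\quad M_n=M\oplus ky_n\subset k(t).
$$
For each $\beta\in\Gamma$ we have
\begin{equation}
\label{eigenvector}
w^\beta y_n=w^\beta(\lambda_n)\,y_n+m_{\beta,n},\quad\text{where}\quad
m_{\beta,n}=\frac{w^\beta-w^\beta(\lambda_n)}{t-\lambda_n}\in M.
\end{equation}
So $M_n$ is a representation of $\Gamma$, and the quotient $M_n/M$ is one-dimensional.

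Fix data as in Theorem \ref{cusp}. Via the covering $\tE\ra E$, each representation $W$ of $\Gamma$ yields a local
system $\underline{W}$ on $E$. For every sheaf of $k$-vector spaces $\shF$ on $E$, the homomorphisms $\underline{W}\ra\shF$
correspond to the equivariant linear maps $W\ra H^0(\tE,\shF)$. In particular, we may view $s$ as a homomorphism
$\underline{M}\ra\shP$. Consider the short exact sequence
$$
0\lra\underline{M}\lra\underline{M}_0\lra\shK\lra 0,
$$
where $\shK$ is the local system of rank one attached to $M_0/M$. The extension class lies in
$H^1(E,\underline{M}\otimes\shK^\vee)$. Applying $s$, we get a class
$$
\theta\in H^1(E,\shP\otimes\shK^\vee).
$$
It is the obstruction against extending $s$ to an equivariant linear map on $M_0$.

\begin{theorem}
\label{survival}
Let $X$ be a normal projective variety that contains $E$ as a Cartier divisor, with formal completion $\fX$.
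Let $\pi:Y\ra X$ be a finite surjective morphism from a normal variety, and $\shP_Y$ be the sheaf of principal parts
along $F=\pi^{-1}(E)$. Then the image of $\theta$ in $H^1(F,\shP_Y\otimes\pi^{-1}\shK^\vee)$ is non-zero.
\end{theorem}

\proof
Let $\tilde{F}\ra F$ be the induced $\Gamma$-covering, and keep the notation $s$ for the composite map
$M\ra H^0(\tilde{F},\shP_Y)$. Choose a generic point $\zeta'\in\tilde{F}$. It lies over a generic point $\zeta\in\tE$,
say with ramification index $e\geq 1$. Let $H,h_1,\ldots,h_d$ be the numbers attached to $\zeta$ in Theorem \ref{cusp} (iv).
Suppose that the image of $\theta$ vanishes. Then $s$ extends to an equivariant linear map on $M_0$.
We shall find a section of $\shP_Y$ whose pole order at $\zeta'$ lies strictly between zero and one.

Let $V\subset k(t)$ be the span of $y_0,y_1,\ldots$. It consists of the fractions $P/\prod_{n<r}(t-\lambda_n)$,
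where $r\geq 1$ and $P$ is a polynomial of degree $<r$. The sum $M\oplus V$ is stable under $\Gamma$ and $\tau$.

\medskip
{\bf Step 1:}
\emph{The map $s$ extends to an equivariant linear map on $M\oplus V$ that satisfies $s(\tau g)=s(g)^q$.}
Suppose that $s$ is already defined and equivariant on $M_n$. We have $\tau y_n=fy_{n+1}\equiv f(\lambda_{n+1})y_{n+1}$
modulo $M$, with non-zero coefficient. Hence $M_{n+1}=M\oplus k\,\tau y_n$, and we define $s$ on this space by
$s(\tau y_n)=s(y_n)^q$. Together with Theorem \ref{cusp} (iii), this gives $s(\tau g)=s(g)^q$ for all $g\in M_n$.
Both $\tau$ and the $q$-th power map commute with $\Gamma$. So $s$ is equivariant on $\tau(M_n)$, and therefore on
$M_{n+1}=M+\tau(M_n)$. Since the $y_n$ are linearly independent modulo $M$, these maps combine to the desired extension.

\medskip
{\bf Step 2:}
\emph{The pole orders at $\zeta'$ of the sections $s(g)$, $g\in V$ are bounded.}
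Cover $F$ by finitely many open sets $U_\mu$ endowed with sections $U_\mu\ra\tilde{F}$, one of which passes through $\zeta'$.
Write $s_\mu(g)\in H^0(U_\mu,\shP_Y)$ for the resulting restriction of $s(g)$.
On each connected component of $U_\mu\cap U_\nu$, the two sections of the covering differ by some $\beta\in\Gamma$, such that
$s_\nu(g)=s_\mu(w^\beta g)$ for all $g$. Only finitely many $\beta$ occur in this way. By \eqref{eigenvector},
$$
s_\nu(y_n)=w^\beta(\lambda_n)\,s_\mu(y_n)+s_\mu(m_{\beta,n}).
$$
The function $m_{\beta,n}$ has a pole of order at most $\max\{0,\beta_i\}$ at $a_i$. So all $m_{\beta,n}$ that occur here
lie in one finite-dimensional subspace of $M$. Since the $U_\mu$ are quasicompact, there is an integer $l\geq0$,
independent of $n$, such that all $s_\mu(m_{\beta,n})$ are sections of $\shP_{Y,l}=\O_Y(lF)/\O_Y$.

For fixed $n$, the $s_\mu(y_n)$ therefore glue to a global section of $\shP_Y/\shP_{Y,l}$, twisted by the local system of rank one
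with transition constants $w^\beta(\lambda_n)$. The sheaf $\O_F(-F)$ is ample, because $\pi$ is finite.
By Lemma \ref{maximum}, this global section vanishes. So all $s_\mu(y_n)$ are sections of $\shP_{Y,l}$, and
the same holds for their linear combinations.

\medskip
{\bf Step 3:}
\emph{A pole of fractional order.}
Choose integers $a,b\geq 0$ with
$$
eq^{-a}h_1<1\quad\text{and}\quad q^{-b}h_i<q^{-a}h_1\quad\text{for all $i\geq 2$}.
$$
Take $r>a+(d-1)b$, and consider the function
$$
g=\frac{(t-a_1)^a\,(t-a_2)^b\cdots(t-a_d)^b}{(t-\lambda_0)\cdots(t-\lambda_{r-1})}\in V.
$$
For $N>\max\{a,b\}$, write $\tau^Ng=m_N+g_N$ with $m_N\in M$ and $g_N\in V$.
The function $g_N$ is regular at all $a_i$, and $\tau$ raises the pole orders there by one. Hence
$n_1(m_N)=N-a$, and $n_i(m_N)=N-b$ for $i\geq 2$. By Theorem \ref{cusp} (iv), the section $s(m_N)$ has pole order
$eq^{N-a}h_1$ at $\zeta'$, for all $N\gg0$. These numbers tend to infinity, whereas the pole orders of the $s(g_N)$ stay bounded by
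Step 2. So for large $N$, the section
$$
s(g)^{q^N}=s(\tau^Ng)=s(m_N)+s(g_N)
$$
has pole order $eq^{N-a}h_1$. In turn, the pole order of $s(g)$ at $\zeta'$ equals $eq^{-a}h_1$.
This is not an integer, contradiction.
\qed

\medskip
It remains to pass from $\theta$ to a class in the cohomology of an invertible sheaf. To reach smooth varieties, we use the
following result of Bhatt (\cite{Bhatt 2012}, Theorem 1.5): For each proper morphism $\pi:Y\ra X$ of noetherian $\FF_p$-schemes,
there is a finite surjective $Y'\ra Y$ such that the map $R\pi_*\O_Y\ra R\pi'_*\O_{Y'}$ induces the zero morphism between the
truncations in degrees $\geq 1$. Here $\pi':Y'\ra X$ is the composition.

\begin{theorem}
\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$ that is not algebraic over $\FF_p$, and $d\geq 3$.
Then there is a smooth projective variety $X$ of dimension $d$, a nef and big invertible sheaf $\shL$, and a class
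$\eta\in H^2(X,\shL^{-1})$ such that $\pi^*(\eta)\neq0$ for every proper surjective morphism $\pi:Y\ra X$.
\end{theorem}

\proof
We first construct a normal example. The space $E$ is noetherian, so $\theta$ comes from a class
$\theta_j\in H^1(E,\shP_j\otimes\shK^\vee)$ for some $j\geq 1$. The invertible sheaf $\fL=\O_\fX\otimes\shK$ is trivial on each integral
curve in $E$, because $\shK$ is constant there. Let $X$ and $\shL$ be given by Proposition \ref{algebraization} for
$\fL$ and $j$. Then $\shL$ is nef and big, $\shH=\shL(-jE)$ is ample, and we have a short exact sequence
\begin{equation}
\label{sequence}
0\lra\shL^{-1}\lra\shH^{-1}\lra\shP_j\otimes\shK^\vee\lra 0.
\end{equation}
Define $\eta\in H^2(X,\shL^{-1})$ as the image of $\theta_j$ under the connecting map.

Suppose that $\pi^*(\eta)=0$ for some finite surjective $\pi:Y\ra X$. Passing to the normalization of a component that dominates
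$X$, we may assume that $Y$ is a normal variety. The sequence \eqref{sequence} stays exact on $Y$, so $\pi^*(\theta_j)$ is the image
of a class in $H^1(Y,\pi^*\shH^{-1})$. By the Lemma of Enriques--Severi--Zariski (\cite{Hartshorne 1977}, Chapter III, Corollary 7.8),
the group $H^1(Y,\pi^*\shH^{-p^r})$ vanishes for $r\gg0$. Hence this class is killed by an iterate of Frobenius.
In other words, after replacing $Y$ by its normalization in the field $k(Y)^{1/p^r}$ we have $\pi^*(\theta_j)=0$.
This contradicts Theorem \ref{survival}. So no finite cover kills $\eta$.

Now let $\pi:Y\ra X$ be proper and surjective, and choose $Y'\ra Y$ as in Bhatt's result. Then
$R\pi_*\O_Y\ra R\pi'_*\O_{Y'}$ factors over the sheaf $\pi'_*\O_{Y'}$. Looking at cohomology sheaves in degree zero,
we see that the composition
$$
\O_X\lra R\pi_*\O_Y\lra\pi'_*\O_{Y'}
$$
is the canonical map. If $\pi^*(\eta)=0$, the Projection Formula shows that $\eta$ is killed by the finite cover
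$\Spec(\pi'_*\O_{Y'})\ra X$, which we just ruled out.

Finally, by de Jong's Theorem (\cite{de Jong 1996}, Theorem 4.1) there is a generically finite surjective morphism $X'\ra X$ from a smooth
projective variety. The pullback of $\shL$ remains nef and big, and each proper cover of $X'$ is a proper cover of $X$.
So $X'$, with the pullbacks of $\shL$ and $\eta$, has all the desired properties.
\qed

\medskip
The transcendence of $\lambda$ cannot be dropped from this construction. If $\lambda\neq a_1,\ldots,a_d$ is algebraic over $\FF_p$,
the local system $\shK$ has finite order, and so has $\shL|E$. Since $\shL$ is big on every subvariety not contained in $E$,
it is then semiample by Keel's Theorem \cite{Keel 1999}, and Bhatt's vanishing theorem applies. Correspondingly, the space $V$
becomes finite-dimensional, and the function $g$ in Step 3 is no longer available.
We do not know whether counterexamples exist over the field $\bar{\FF}_p$.

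%===========================================================
\end{document}
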